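# Semantic tree-width and path-width of conjunctive regular path queries are ExpSpace-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Figueira and Morvan showed that deciding whether a union of conjunctive two-way regular path queries (UC2RPQ) is equivalent to one of tree-width at most $k$ is ExpSpace-hard and in 2ExpSpace. They asked whether the problem is ExpSpace-complete for $k\ge2$. We prove that it is, for every fixed $k$, and that the same holds for path-width and for one-way queries. When an equivalent query of width $k$ exists, we construct one of singly exponential size, and we show that exponential size is necessary. We also prove the missing $\Pi_2^p$ lower bound for queries with simple regular expressions.

## 1. Introduction

Fix $k\ge1$. Throughout, $\mathcal C$ is one of four classes:

- the C2RPQs of tree-width at most $k$;
- the C2RPQs of path-width at most $k$;
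- the one-way queries (CRPQs) in the first class;
- the one-way queries in the second class.

The *semantic width problem for $\mathcal C$* asks whether a given UC2RPQ $\Gamma$ is equivalent to a finite union of queries from $\mathcal C$. As in [FM25], when $\mathcal C$ is a one-way class, $\Gamma$ is assumed to be one-way.

### Previous results

Barceló, Romero and Vardi [BRV16] proved ExpSpace-completeness for two-way queries of tree-width $1$. Figueira and Morvan [FM25] showed that all four problems are ExpSpace-hard and in 2ExpSpace for every $k$, and ExpSpace-complete for $k=1$. Whether the tree-width problem is in ExpSpace for $k\ge2$ is asked in [FM25, §10.1] and again in [Mor25, Question V.10.1].

For $k\ge 2$, the equivalent query built in [FM25] is a doubly exponential union of exponentially large queries. Feier, Gogacz and Murlak [FGM24] built a witness that can be represented by a singly exponential Datalog program, but it is still doubly exponential as a UC2RPQ. A singly exponential UC2RPQ was known when the tree-width is allowed to grow to $2k$; see [FM25, §10.1], which builds on [RBV17].

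A *simple regular expression* has the form $a^*$ or $a_1+\dots+a_j$. For queries using only these, and $k\ge2$, the semantic tree-width problem is in $\Pi_2^p$ [FM25, Theorem 6.1]. A matching lower bound is left open in [FM25, §10.1].

### New results

**Theorem 1.** For every fixed $k\ge1$ and each of the four classes $\mathcal C$, the semantic width problem is ExpSpace-complete. More generally, given UC2RPQs $\Lambda$ and $\Gamma$, one can decide in ExpSpace whether some union $\Delta$ of queries from $\mathcal C$ satisfies $\Lambda\sqsubseteq\Delta\sqsubseteq\Gamma$, where $\sqsubseteq$ is query containment.

**Theorem 2.** Fix $k$.

(a) Suppose that $\Gamma$ has size $n$ and is equivalent to a union of queries from $\mathcal C$. Then it is equivalent to such a union in which every disjunct has $O(n^{2k+5})$ atoms. This union has size $2^{\mathrm{poly}(n)}$ and is computable in time $2^{\mathrm{poly}(n)}$. For tree-width $k\ge2$, every disjunct has polynomial size.

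(b) For $k\ge2$ there are CRPQs $\gamma_n$ of size $O(n)$, each equivalent to a union of CRPQs of path-width at most $k$, such that every UC2RPQ of tree-width at most $k$ equivalent to $\gamma_n$ has at least $2^n$ disjuncts.

**Theorem 3.** For every fixed $k\ge1$, all four problems are $\Pi_2^p$-hard for Boolean CRPQs whose labels have the form $a$ or $a+b$. Hence, for $k\ge2$, the semantic tree-width problem for simple regular expressions is $\Pi_2^p$-complete.

### Method

We take three ideas from [FM25]: cut atoms into sublanguages, route each atom along a simple path of a tree decomposition, and shorten the non-branching paths of the decomposition. In [FM25] a path is shortened between two bags that distribute the atoms among their vertices in the same way. There are exponentially many such distributions, and this causes the second exponential.

To decide containment, however, it suffices to consider expansions of the left-hand query. These databases consist of a few long paths. On them, we show that a path can be shortened between two bags whose vertices lie in roughly the same places in the database, *however the atoms are distributed*. For fixed $k$ there are only polynomially many such placements (Lemma 4).

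## 2. Preliminaries

Fix a finite alphabet $\mathbb A$, assumed large enough in the lower bounds. Let $\mathbb A^\pm=\mathbb A\cup\{a^-:a\in\mathbb A\}$.

A *database* is a finite directed graph with edges labelled in $\mathbb A$, together with a tuple of distinguished vertices. Homomorphisms preserve labelled edges and this tuple. A *walk* may traverse an $a$-edge forwards, reading $a$, or backwards, reading $a^-$. For $w\in(\mathbb A^\pm)^*$, let $P_w$ be the path with $|w|$ edges that reads $w$ from its first vertex to its last. These two vertices are distinguished.

A *C2RPQ* $\gamma$ consists of a tuple of output variables, possibly with repetitions, and a conjunction of atoms $x\xrightarrow{L}y$. Each $L\subseteq(\mathbb A^\pm)^*$ is given by an NFA. The query is *one-way* if it uses no letter $a^-$.

A *match* of $\gamma$ in $G$ maps variables to vertices so that the output tuple goes to the distinguished tuple, and each atom $x\xrightarrow{L}y$ is witnessed by a walk reading a word of $L$. We write $G\models\gamma$ if a match exists. Satisfaction is preserved by homomorphisms.

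A *UC2RPQ* is a finite union of C2RPQs of the same arity, and $\|\Gamma\|$ denotes the size of its description. We write $\Lambda\sqsubseteq\Gamma$ if every database satisfying $\Lambda$ satisfies $\Gamma$.

The *graph* of a C2RPQ has the variables as vertices and an edge for each atom. The tree-width and path-width of the query are those of its graph. Neither increases when taking minors.

An *expansion* of $\gamma$ is a database obtained by choosing a word $w\in L$ for each atom $x\xrightarrow{L}y$. If $w=\varepsilon$, we identify $x$ and $y$. Otherwise we insert a fresh copy of $P_w$ from $x$ to $y$, called a *strand*. An expansion of a union is an expansion of one of its disjuncts. We use the following standard facts (see [FM25, §2]).

- **(E1)** $G\models\Gamma$ if and only if some expansion of $\Gamma$ maps homomorphically to $G$. Hence $\Lambda\sqsubseteq\Gamma$ if and only if every expansion of $\Lambda$ satisfies $\Gamma$.
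- **(E2)** An expansion of a query of tree-width at most $k$ has tree-width at most $\max(k,2)$.

We also use two published complexity bounds.

- **(C1)** [FM25, Proposition 3.11], based on [Fig20]. There is a constant $c$ such that containment $\Lambda\sqsubseteq\Delta$ of UC2RPQs is decidable in nondeterministic space $O(\|\Lambda\|+\|\Delta\|^{cN})$, where $N$ is the largest number of atoms in a disjunct of $\Delta$.
- **(C2)** [FM25, Lemma 9.1]. For every $k\ge1$, the four semantic width problems are ExpSpace-hard.

## 3. The shortening lemma

In this section, adjacency in a database refers to its underlying simple undirected graph.

Call $G$ *$m$-thin* if it has a set $Z$ of at most $m$ vertices such that:

- $G-Z$ has at most $m$ components, each of which is a path, called a *thread*;
- only the end vertices of a thread have neighbours in $Z$.

Every expansion of $\Lambda$ is $\|\Lambda\|$-thin: let $Z$ consist of the vertices that come from variables.

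A *$k$-sequence* is a sequence $S_0,\dots,S_r$ of subsets of $V(G)$ such that $|S_j|\le k$ for all $j$ and $|S_{j-1}\cup S_j|\le k+1$ for all $j\ge1$.

An *$n$-fold digraph over $G$* is a digraph $D$ with a map $\pi:V(D)\to V(G)$ such that every vertex of $G$ has at most $n$ preimages, and the ends of every arc have equal or adjacent images. We say that $c$ *lies over* $\pi(c)$. Write $c\preceq c'$ if $D$ has a directed walk, possibly empty, from $c$ to $c'$. Reversing all arcs gives another $n$-fold digraph over $G$.

A *task* is a triple $(D,c^-,c^+)$, where $D$ is such a digraph and $c^-,c^+\in V(D)$. The task *follows* $S_0,\dots,S_r$ if there are *witnesses* $c_0,\dots,c_r$ with
$$c^-\preceq c_0\preceq\dots\preceq c_r\preceq c^+\qquad\text{and}\qquad \pi(c_j)\in S_j\ \text{ for all }j.$$

**Lemma 4.** Let $k,m,n\ge1$ and let $G$ be $m$-thin. Consider at most $n$ tasks, each on an $n$-fold digraph over $G$. If they all follow a common $k$-sequence, then they all follow a common $k$-sequence with the same first and last sets and at most
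$$\ell(m,n):=3(k+1)\,mn^2\,(5mn)^k$$
terms.

*Proof.* Let $S_0,\dots,S_r$ be a shortest $k$-sequence that has the given first and last sets and is followed by all the tasks. Call its indices *times*. For each task, fix witnesses $c_0,\dots,c_r$ and a directed walk $W$ passing through them in order. We regard each $c_j$ as a position on $W$.

**Step 1: phases.** Call a strongly connected component of $D$ *anchored* if it contains a vertex over $Z$. Each $D$ has at most $mn$ anchored components.

The positions of $W$ in any one strongly connected component form an interval. So $W$ splits into at most $2mn+1$ consecutive *stretches*, each of one of two kinds:

- **(A)** it lies inside one anchored component;
- **(B)** it avoids all anchored components.

The projection of a stretch of kind (B) avoids $Z$, so it stays in a single thread.

Put times $a$ and $b$ in the same *phase* if, for every task, $c_a$ and $c_b$ lie in the same stretch. Each task changes stretch at most $2mn$ times. Hence there are at most $2mn^2+1\le3mn^2$ phases.

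**Step 2: cells.** Fix a phase. Consider a task whose stretch in this phase has kind (A), with component $K$. The set $\pi(K)$ is connected in $G$ and meets $Z$. A thread can be left only at its ends. Therefore $\pi(K)$ meets each thread in the union of a prefix and a suffix, either of which may be empty.

Cut every thread at the boundaries of these prefixes and suffixes, for all such tasks. This makes at most $2n$ cuts per thread. The resulting intervals, together with the singletons of $Z$, are the *cells* of the phase. There are at most $2m(n+1)$ cells, and each of the sets $\pi(K)$ is a union of cells.

The *profile* of a time $a$ in this phase records, for each cell, how many elements of $S_a$ it contains. A profile is a multiset of at most $k$ cells. So the number of profiles is at most $(2m(n+1)+1)^k\le(5mn)^k$.

It now suffices to prove the following claim, since it allows at most $k+1$ times for each phase and profile.

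> *If $a<b$ have the same phase and the same profile, then $b-a\le k$.*

**Step 3: a short sequence from $S_a$ to $S_b$.** Order $V(G)$ linearly so that each thread is an interval, ordered from one end to the other. Every cell is then an interval. Write
$$S_a=\{p_1<\dots<p_d\},\qquad S_b=\{p'_1<\dots<p'_d\},\qquad d\le k.$$
Since the profiles agree, $p_i$ and $p'_i$ lie in the same cell for every $i$.

Call the index $i$ *rightward* if $p_i\le p'_i$, and *leftward* otherwise. We move each index $i$ from $p_i$ to $p'_i$, one at a time. First we move the rightward indices in increasing order, and then the leftward indices in decreasing order. This order has the following property:

$(*)$ If $i$ is moved strictly before $j$, then either $i<j$ and $i$ is rightward, or $i>j$ and $j$ is leftward.

Indeed, if both are rightward then $i<j$, and if both are leftward then $i>j$. In the remaining case $i$ is rightward and $j$ is leftward, so one of the alternatives holds.

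For $0\le s\le d$, let $R_s$ consist of $p'_i$ for the first $s$ indices moved, and $p_i$ for the other indices. Each $R_s$ has at most $k$ elements, and each move adds at most one vertex. So $R_0,\dots,R_d$ is a $k$-sequence from $S_a$ to $S_b$.

**Step 4: for every task, $(D,c_a,c_b)$ follows $R_0,\dots,R_d$.** Let $\pi(c_a)=p_i$ and $\pi(c_b)=p'_j$.

Suppose first that the task's stretch has kind (A), with component $K$. The set $\pi(K)$ is a union of cells and contains $p_i$, so it also contains $p'_i$. Thus every $R_s$ meets $\pi(K)$. Choose a witness in $K$ for each $R_s$. These witnesses, $c_a$ and $c_b$ all lie in $K$, so they are mutually reachable, as required.

Suppose now that the stretch has kind (B). The part of $W$ from $c_a$ to $c_b$ projects into one thread. It therefore passes over every vertex between $p_i$ and $p'_j$. We find indices $g,g'$ and vertices $c,c'$ such that
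$$c_a\preceq c\preceq c'\preceq c_b,\qquad \pi(c)=p_g,\qquad \pi(c')=p'_{g'},$$
and $g'$ is moved no later than $g$. By $(*)$, the following three cases are exhaustive.

1. The index $j$ is moved no later than $i$. Take $g=i$, $g'=j$, $c=c_a$ and $c'=c_b$.
2. We have $i<j$ and $i$ is rightward. Then $p_i\le p'_i<p'_j$, so the walk contains a vertex $c'$ over $p'_i$. Take $g=g'=i$ and $c=c_a$.
3. We have $i>j$ and $j$ is leftward. Then $p'_j<p_j<p_i$, so the walk contains a vertex $c$ over $p_j$. Take $g=g'=j$ and $c'=c_b$.

The sets $R_s$ before the move of $g$ contain $p_g$, and we use $c$ as their witness. The remaining sets contain $p'_{g'}$, and we use $c'$. This completes Step 4.

Consequently, replacing $S_a,\dots,S_b$ by $R_0,\dots,R_d$ gives a $k$-sequence that all the tasks follow. By minimality, $b-a\le d\le k$. This proves the claim and the lemma. ∎

## 4. Small witnesses on thin databases

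Fix $\Gamma$ and put $n=\|\Gamma\|$. Let $\mathcal A$ be the disjoint union of the NFAs of its atoms, with state set $Q$, so that $|Q|\le n$. For $p,q\in Q$, let $[p,q]$ be the language of words that label a run from $p$ to $q$. Call these languages *basic*.

### 4.1 Candidates

Basic languages will suffice for tree-width $k\ge2$. In the other cases, subdividing an edge can increase the width, so we need one more kind of label.

A *pattern* is a C2RPQ $\beta(y_0,y_1)$ with at most $n$ further variables and at most $2n$ atoms, all with basic labels. Define
$$L_\beta=\{w: P_w\models\beta\}.$$
Here $w$ ranges over $\mathbb A^*$ if $\mathcal C$ is a one-way class, and over $(\mathbb A^\pm)^*$ otherwise. A walk reading $w$ gives a homomorphism from $P_w$. Hence $u\xrightarrow{L_\beta}v$ implies $\beta(u,v)$ in every database.

**Lemma 5.** An NFA for $L_\beta$ can be computed in time $2^{\mathrm{poly}(n)}$.

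*Proof.* We use two-way automata on annotated words, as in [CGLV00]. Encode a word $w=a_1\cdots a_r$, together with a placement of the variables of $\beta$ on $P_w$, as $M_0a_1M_1\cdots a_rM_r$. Here $M_i$ is the set of variables placed at vertex $i$. An NFA with $2^{O(n)}$ states checks the format, that each variable occurs exactly once, and that $y_0\in M_0$ and $y_1\in M_r$.

Each atom $x\xrightarrow{[p,q]}y$ is checked by a two-way NFA with $O(n)$ states. It finds $x$ and then simulates $\mathcal A$ from state $p$. It reads $a_i$ when crossing that letter to the right, and the inverse of $a_i$ when crossing it to the left. It accepts on reaching $y$ in state $q$.

Shepherdson's construction [She59] turns an $s$-state two-way NFA into a one-way automaton with $2^{O(s^2)}$ states. Intersect these at most $2n+1$ automata and erase the letters $M_i$. ∎

A *candidate* is a C2RPQ $\alpha$ of the same arity as $\Gamma$ in which every label is named either by a pair of states, standing for $[p,q]$, or by a pattern, standing for $L_\beta$. Its *unfolding* $\alpha^\circ$ replaces each atom $u\xrightarrow{L_\beta}v$ by a copy of $\beta(u,v)$ whose other variables are fresh. Then $\alpha\sqsubseteq\alpha^\circ$. If $\mathcal C$ is a one-way class, every candidate is one-way.

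Call $\alpha$ *certified* if there are a disjunct $\gamma$ of $\Gamma$ and a map $f$ from the variables of $\gamma$ to those of $\alpha^\circ$ such that:

- $f$ sends the output tuple to the output tuple;
- for each atom $x\xrightarrow{L}y$ of $\gamma$, the query $\alpha^\circ$ contains a chain
$$f(x)=z_0\xrightarrow{[q_0,q_1]}z_1\xrightarrow{[q_1,q_2]}\cdots\xrightarrow{[q_{r-1},q_r]}z_r=f(y),$$
where $q_0$ is initial and $q_r$ is final in the NFA of that atom.

Such a chain implies $f(x)\xrightarrow{L}f(y)$. So every certified candidate is contained in $\Gamma$.

### 4.2 The witness

**Proposition 6.** Let $G$ be $m$-thin. Suppose that $G\models\delta$ for some $\delta\in\mathcal C$ with $\delta\sqsubseteq\Gamma$. Then $G$ satisfies a certified candidate $\alpha\in\mathcal C$ with at most
$$N(m,n):=4n^2\,\ell(m,n)$$
atoms. For tree-width $k\ge2$, all labels of $\alpha$ can be taken to be basic.

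*Proof.* By (E1), there are an expansion $H$ of $\delta$ and a homomorphism $h:H\to G$. Let $X\subseteq V(H)$ be the set of vertices that come from variables of $\delta$.

The *skeleton* is the graph on $X$ that joins the two ends of each strand. It is a minor of the graph of $\delta$. So it has a tree decomposition $(T,(B_t)_{t\in T})$ of width at most $k$, where $T$ is a path in the path-width cases.

For tree-width $k\ge2$ we make a different choice. We take $X=V(H)$ and regard each edge of $H$ as a strand. The decomposition then exists by (E2), and no strand has interior vertices.

In all cases, contract the edges of $T$ whose two bags are equal. Then $|B_s\cap B_t|\le k$ for every edge $st$ of $T$.

Since $H\models\delta$ and $\delta\sqsubseteq\Gamma$, some disjunct $\gamma$ of $\Gamma$ has a match $\mu$ in $H$. If $\gamma$ has no variables, take $\alpha=\gamma$. Otherwise, fix a witnessing walk and an accepting run for each atom of $\gamma$.

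**Step 1: variables inside strands.** Call a strand *special* if its interior contains $\mu(x)$ for some variable $x$. For each special strand $\sigma$, with ends $\sigma^0$ and $\sigma^1$, choose a node $t(\sigma)$ whose bag contains both ends.

For each variable $x$ of $\gamma$, define a node $t(x)$ as follows. If $\mu(x)\in X$, choose a node whose bag contains $\mu(x)$. If $\mu(x)$ is interior to $\sigma$, put $t(x)=t(\sigma)$. Call the nodes $t(x)$ *marked*. There are at most $n$ marked nodes and at most $n$ special strands. Note that output variables are mapped into $X$.

Consider an atom $e$ from $x$ to $y$. If its walk avoids $X$, it lies in the interior of one special strand, and we call the whole run a *local piece*. Otherwise, cut the run at its first and last visits to $X$. The middle part, possibly empty, is the *body* of $e$. The initial and final parts, when nonempty, are also called local pieces. Each of them stays in one special strand.

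The body runs from a vertex $u_e\in B_{t(x)}$, in some state $p_e$, to a vertex $v_e\in B_{t(y)}$, in some state $q_e$.

Let $\sigma$ be a special strand with word $w$. Every step of a local piece in $\sigma$ has an endpoint in the interior of $\sigma$, and only the first or last vertex of the piece can lie in $X$. So the piece lifts to a walk in $P_w$, even if $\sigma^0=\sigma^1$.

Define a pattern $\beta_\sigma$ as follows. Its variables are $y_0$ and $y_1$, representing the ends of $P_w$, and the variables of $\gamma$ mapped into the interior of $\sigma$. For each local piece in $\sigma$, running from state $p$ to state $q$, it has an atom labelled $[p,q]$ between the variables corresponding to the ends of the lifted piece. There are at most $2n$ such atoms. By construction, $w\in L_{\beta_\sigma}$.

**Step 2: projecting the decomposition to $G$.** Let $D$ be the product of $G$ and $\mathcal A$. Its vertex set is $V(G)\times Q$. It has an arc $(v,q)\to(v',q')$ when some letter labels both a one-step walk from $v$ to $v'$ and a transition from $q$ to $q'$. This is an $n$-fold digraph over $G$. Moreover, $(v,q)\preceq(v',q')$ holds exactly when some walk from $v$ to $v'$ reads a word of $[q,q']$.

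Put $C_t=h(B_t)$ for each node $t$, and $S_{st}=h(B_s\cap B_t)$ for each edge $st$. These sets have two properties.

- **(I1)** $|C_t|\le k+1$, $\;|S_{st}|\le k$, and $S_{st}\subseteq C_s\cap C_t$.
- **(I2)** Let $e$ be an atom from $x$ to $y$ that has a body, and let $t(x)=t_0,\dots,t_r=t(y)$ be the simple path in $T$. Then $D$ has vertices
$$(h(u_e),p_e)=c_0\preceq c_1\preceq\dots\preceq c_r\preceq c_{r+1}=(h(v_e),q_e)$$
with $\pi(c_j)\in S_{t_{j-1}t_j}$ for $1\le j\le r$.

Property (I1) is immediate. For (I2), the successive visits of the body to $X$ form a walk in the skeleton, possibly with stationary steps, from $B_{t_0}$ to $B_{t_r}$. If $r\ge 1$, this walk meets $B_{t_0}\cap B_{t_1}$, by the separation property of tree decompositions. From that visit on, it is a walk from $B_{t_1}$ to $B_{t_r}$. By induction it meets all the sets $B_{t_{j-1}}\cap B_{t_j}$ in order. Apply $h$ to these visits and record the states of the run to obtain the $c_j$.

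**Step 3: shrinking the tree.** We modify $T$ and its sets while preserving (I1), (I2), the marked nodes, and the sets $C_t$ at marked nodes.

First delete unmarked leaves repeatedly. Call a remaining node *principal* if it is marked or has degree at least $3$. All leaves are now marked, so there are at most $2n$ principal nodes. They divide $T$ into fewer than $2n$ paths whose inner nodes are unmarked and have degree $2$.

Orient one such path $P$, and let $S_0,\dots,S_r$ be the sets on its edges. Consecutive sets lie in a common $C_t$, so by (I1) they form a $k$-sequence.

Each tree path in (I2) uses either all edges of $P$ or none. For each body that uses $P$, let $c^-$ and $c^+$ be its witnesses at the first and last edges of $P$. Form the task $(D,c^-,c^+)$, reversing the arcs of $D$ if the body traverses $P$ backwards. These at most $n$ tasks follow $S_0,\dots,S_r$.

By Lemma 4, they follow a $k$-sequence $S'_0,\dots,S'_{r'}$ with $S'_0=S_0$, $S'_{r'}=S_r$ and at most $\ell(m,n)$ terms. Replace $P$ by a path with the same end nodes, whose edges carry $S'_0,\dots,S'_{r'}$ and whose inner nodes carry the sets $S'_{j-1}\cup S'_j$.

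Property (I1) is preserved by the definition of a $k$-sequence. Property (I2) is preserved because each body's new witnesses lie between $c^-$ and $c^+$ in the reachability order.

After doing this for every $P$, the tree has at most $2n\,\ell(m,n)$ edges. If it was a path, it is still a path.

**Step 4: reading off the query.** Take all pairs $(t,v)$ with $v\in C_t$. Identify $(s,v)$ with $(t,v)$ whenever $st$ is an edge and $v\in S_{st}$. Write $\langle t,v\rangle$ for the class of $(t,v)$. Define $\alpha$ as follows.

- Its output tuple is that of $\gamma$, with each $x$ replaced by $\langle t(x),h(\mu(x))\rangle$.
- For each special strand $\sigma$, it has the atom
$$\langle t(\sigma),h(\sigma^0)\rangle\xrightarrow{L_{\beta_\sigma}}\langle t(\sigma),h(\sigma^1)\rangle.$$
- For each body, write $c_j=(v_j,q_j)$ for the vertices given by (I2). Then $\alpha$ has the atoms
$$\langle t_j,v_j\rangle\xrightarrow{[q_j,q_{j+1}]}\langle t_j,v_{j+1}\rangle\qquad(0\le j\le r).$$

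The variables of $\alpha$ are the classes used above. We check the four required properties.

*Size.* There are at most $n+n(2n\,\ell(m,n)+1)\le N(m,n)$ atoms. For tree-width $k\ge2$ there are no special strands, so all labels are basic.

*Width.* Give node $t$ the bag consisting of those variables of $\alpha$ of the form $\langle t,v\rangle$. Each bag has at most $k+1$ elements. Each variable occurs in a connected set of nodes, and both ends of each atom lie in a common bag. Hence $\alpha\in\mathcal C$.

*Satisfaction.* The map $\langle t,v\rangle\mapsto v$ is a match of $\alpha$ in $G$. The atom of a special strand is witnessed by the image of that strand under $h$. The other atoms hold because $c_j\preceq c_{j+1}$.

*Certification.* If $\mu(x)\in X$, put $f(x)=\langle t(x),h(\mu(x))\rangle$. If $\mu(x)$ is interior to $\sigma$, let $f(x)$ be the copy of $x$ in the unfolding of $\beta_\sigma$. This map preserves the output tuple.

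Let $e$ be an atom from $x$ to $y$. If $e$ has no body, its local piece gives the required chain. Otherwise, the atoms of its body form a chain from $\langle t(x),h(u_e)\rangle$ to $\langle t(y),h(v_e)\rangle$, because $v_j\in S_{t_{j-1}t_j}$ gives $\langle t_{j-1},v_j\rangle=\langle t_j,v_j\rangle$. This chain starts in state $p_e$ and ends in state $q_e$.

If $\mu(x)\in X$, the chain starts at $f(x)$ and $p_e$ is initial. Otherwise, the initial local piece supplies an atom of $\alpha^\circ$ from $f(x)$ to $\langle t(x),h(u_e)\rangle$, labelled $[p,p_e]$ with $p$ initial. The other end is symmetric. So $\alpha$ is certified. ∎

## 5. Proofs of Theorems 1 and 2(a)

Given $\Lambda$ and $\Gamma$, put $m=\|\Lambda\|$, $n=\|\Gamma\|$ and $N=N(m,n)$. For fixed $k$, the number $N$ is polynomial in $m+n$. Let $\Delta^*$ be the union of all certified candidates in $\mathcal C$ with at most $N$ atoms, up to renaming of variables. An empty union is read as the unsatisfiable query. We have $\Delta^*\sqsubseteq\Gamma$.

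**Claim.** Some union $\Delta$ of queries from $\mathcal C$, finite or infinite, satisfies $\Lambda\sqsubseteq\Delta\sqsubseteq\Gamma$ if and only if $\Lambda\sqsubseteq\Delta^*$.

If $\Lambda\sqsubseteq\Delta^*$, take $\Delta=\Delta^*$. Conversely, suppose that $\Delta$ exists, and let $G$ be an expansion of $\Lambda$. Then $G$ is $m$-thin and satisfies a disjunct $\delta$ of $\Delta$, and $\delta\sqsubseteq\Gamma$. Proposition 6 gives $G\models\Delta^*$. By (E1), $\Lambda\sqsubseteq\Delta^*$. This proves the claim.

**Computing $\Delta^*$.** A candidate with at most $N$ atoms has a description of polynomial length, with its labels written as pairs of states or as patterns. Enumerate all these descriptions. Test membership in $\mathcal C$ by brute force. Test certification by trying every $\gamma$ and $f$; the existence of each chain is a reachability question on pairs of a variable and a state. Finally, write out the NFAs, using Lemma 5 for patterns. All this takes time $2^{\mathrm{poly}(m+n)}$, which also bounds $\|\Delta^*\|$.

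**Deciding the containment.** Every disjunct of $\Delta^*$ has at most $N$ atoms. By (C1), $\Lambda\sqsubseteq\Delta^*$ is decidable in nondeterministic space
$$O\Big(m+\big(2^{\mathrm{poly}(m+n)}\big)^{cN}\Big)=2^{\mathrm{poly}(m+n)}.$$
By Savitch's theorem, this is an ExpSpace procedure. Taking $\Lambda=\Gamma$ decides the semantic width problem, and hardness is (C2). This proves Theorem 1.

For Theorem 2(a), take $\Lambda=\Gamma$. By the claim, $\Delta^*$ is equivalent to $\Gamma$. Its disjuncts have at most
$$N(n,n)=12(k+1)\,5^k\,n^{2k+5}$$
atoms. For tree-width $k\ge2$, Proposition 6 lets us keep only the candidates with basic labels, and these have polynomial size. ∎

## 6. Proof of Theorem 2(b)

We adapt [FM25, Example 1.2]. Let $k\ge2$. The *gadget* has output variables $x_0,\dots,x_k,z$ and the atoms
$$x_i\xrightarrow{a}x_j\quad(i<j),\qquad x_j\xrightarrow{a}z\quad(j\ge2),$$
$$x_2\xrightarrow{b_0+b_1}z,\qquad x_i\xrightarrow{ab_i+d}z\quad(i=0,1).$$

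If $x_2\xrightarrow{b_i}z$ holds, the atom from $x_i$ to $z$ is redundant. So the gadget is equivalent to a union of two CRPQs, each with graph $K_{k+2}$ minus an edge. This graph has path-width $k$. Let $\gamma_n$ be the conjunction of $n$ disjoint copies of the gadget. It too is equivalent to a union of CRPQs of path-width $k$.

For $i\in\{0,1\}$, let $G_i$ be the database on the distinguished vertices $x_0,\dots,x_k,z$ that has the $a$-edges above, a $b_i$-edge from $x_2$ to $z$, and a $d$-edge from $x_{1-i}$ to $z$. For $s\in\{0,1\}^n$, the disjoint union $G_s$ of $G_{s_1},\dots,G_{s_n}$ satisfies $\gamma_n$.

It suffices to show that a C2RPQ $\delta\sqsubseteq\gamma_n$ satisfied by $G_s$ and $G_{s'}$, with $s\ne s'$, has tree-width greater than $k$.

Contract all atoms of $\delta$ whose language is $\{\varepsilon\}$. This preserves the semantics and does not increase tree-width. The output variables of $\delta$ are pairwise distinct, since $G_s\models\delta$. Choose a coordinate where, without loss of generality, $s$ is $0$ and $s'$ is $1$. Call the corresponding output variables of $\delta$ again $x_0,\dots,x_k,z$.

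First expand every atom of $\delta$ to a nonempty word. The result satisfies $\gamma_n$, so it contains the required $a$-edges between output variables. In this expansion, an edge between two variables comes from an atom joining them. So, in the graph of $\delta$, the variables $x_0,\dots,x_k$ form a clique and $z$ is adjacent to $x_2,\dots,x_k$.

Next take an expansion $H$ of $\delta$ that maps to $G_s$. It satisfies $\gamma_n$. No $b_1$-edge enters $z$ in $G_s$, so none does in $H$. Hence $H$ has a $d$-edge from $x_1$ to $z$.

This edge comes from an atom whose ends are connected to $x_1$ and $z$ by atoms expanded to $\varepsilon$. So the graph of $\delta$ has a path from $x_1$ to $z$ all of whose variables are identified with $x_1$ or $z$ in $H$. The path avoids the other $x_j$, because the output variables have distinct images in $G_s$. Symmetrically, $G_{s'}$ gives a path from $x_0$ to $z$ that avoids the other $x_j$.

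Thus, after removing $x_0,\dots,x_k$ from the graph of $\delta$, the component of $z$ has an edge to every $x_j$. Contracting this component gives a $K_{k+2}$ minor. So $\delta$ has tree-width greater than $k$. ∎

## 7. Proof of Theorem 3

We reduce from the standard $\Pi_2^p$-complete problem of deciding the truth of
$$\Phi=\forall X_1\dots X_p\ \exists X_{p+1}\dots X_q\ \varphi,$$
where $p\ge1$ and $\varphi$ is in CNF with three literals per clause.

The passage from containment to semantic width through a conjunction and a clique follows [BRV16] and [FM25, §9]. The true/false gadget is of a kind familiar from containment lower bounds such as those of [FGK+20]. The point here is that the left-hand query has path-width $1$.

Call a relation $R\subseteq\{0,1,2\}^2$ *local* if $|u-v|\le1$ for all $(u,v)\in R$. The alphabet consists of $s,t,f,\#$ and one letter for each local relation. It does not depend on $\Phi$.

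**The query $\lambda$.** This Boolean query has variables $0,\dots,2p+1$ and the following atoms:

- $v+1\xrightarrow{s}v$ for $0\le v\le2p$;
- $2i\xrightarrow{t}2i$, $\;2i\xrightarrow{t+f}2i+1$ and $2i+1\xrightarrow{f}2i+1$ for $1\le i\le p$;
- $u\xrightarrow{R}v$ for each local relation $R$ and each $(u,v)\in R$;
- $0\xrightarrow{\#}0$.

Every atom joins equal or consecutive numbers. So $\lambda$ has path-width $1$ and belongs to all four classes.

Its expansions are the databases $G_\tau$ for $\tau\in\{0,1\}^p$, where $\tau_i=1$ means that the $i$-th atom labelled $t+f$ is expanded to $t$. In $G_\tau$, exactly one of $2i$ and $2i+1$ has both an incoming $t$-edge and an outgoing $f$-edge, namely $2i+\tau_i$.

**The query $\rho$.** This Boolean query has single letters as labels. We describe its parts together with their effect on a match in $G_\tau$.

1. There are variables $r_1,\dots,r_{k+3}$ and atoms $r_i\xrightarrow{\#}r_j$ for $i<j$. All these variables must map to $0$.
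2. For $1\le i\le q$, there is an atom from $r_1$ to a variable $x_i$, labelled $\{(0,0),(0,1)\}$. Thus $x_i$ maps to $0$ or $1$.
3. For $1\le i\le p$, there is a variable $x'_i$ with an incoming $t$-atom and an outgoing $f$-atom, whose other ends are fresh. A directed path of $2i$ atoms labelled $s$ leads from $x'_i$ to $x_i$. This part can be matched exactly when $x_i$ maps to $\tau_i$.
4. For each clause $C$ there is a variable $z_C$. Number the literals of $C$ by $j\in\{0,1,2\}$, and suppose that literal $j$ says $X_i=b$. There is a directed path from $z_C$ to $x_i$ whose labels compose to the relation
$$\{(u,v)\in\{0,1,2\}\times\{0,1\}: u=j\Rightarrow v=b\}.$$
To obtain it, first use at most two transpositions of consecutive numbers to send $j$ to $0$. Then use $\{(0,0),(1,1),(2,1)\}$, and finally $\{(0,b),(1,0),(1,1)\}$. All these relations are local. The three paths from $z_C$ can be matched exactly when some literal of $C$ is true.

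The query $\rho$ is connected, and $G_\tau\models\rho$ if and only if $\tau$ extends to a satisfying assignment of $\varphi$. The reduction outputs $\gamma=\lambda\wedge\rho$, with disjoint sets of variables. It runs in polynomial time.

**If $\Phi$ is true,** then $\lambda\sqsubseteq\rho$ by (E1). So $\gamma$ is equivalent to $\lambda\in\mathcal C$.

**If $\Phi$ is false,** choose $\tau$ with $G_\tau\not\models\rho$. Let $G_\rho$ be the unique expansion of $\rho$, and let $G$ be the disjoint union of $G_\tau$ and $G_\rho$. Then $G\models\gamma$.

Suppose that $\gamma$ is equivalent to a union of queries from $\mathcal C$. These have tree-width at most $k$. By (E1) and (E2), there is a database $H$ of tree-width at most $\max(k,2)\le k+1$ that satisfies $\gamma$ and maps to $G$. We obtain homomorphisms $G_\rho\to H\to G$.

Since $\rho$ is connected and $G_\tau\not\models\rho$, their composition has its image in $G_\rho$. There is no $\#$-loop in $G_\rho$, so $r_1,\dots,r_{k+3}$ have distinct images in $G$, and hence in $H$. Thus $H$ contains a clique on $k+3$ vertices and has tree-width at least $k+2$. This is a contradiction.

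This proves hardness. For tree-width $k\ge2$, membership in $\Pi_2^p$ is [FM25, Theorem 6.1]. ∎

## 8. Scope

As in [FM25], the width $k$ is fixed. Our algorithm uses space $2^{n^{O(k)}}$, and we do not determine the complexity when $k$ is part of the input. We also do not claim that $\Delta^*$ is the maximal under-approximation of $\Gamma$ on all databases. Proposition 6 shows that the two agree on $m$-thin databases, which is all that the decision procedure and the equivalent witness require.
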